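\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,dsfont,hyperref}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb R}
\newcommand{\wt}{\widetilde}
\newcommand{\1}{{\mathds 1}}
\newcommand{\ba}{\mathbf a}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\CM}{\mathcal{CM}}
\newcommand{\Car}{\mathrm{Car}}

\title[The Regularity and Neumann problems in higher codimension]{The Regularity and Neumann Problems in Domains with Lower Dimensional Boundaries: Transversally Independent Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

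\begin{abstract}
We solve the Regularity problem in $L^p$, for some $p>1$, for every operator $-\diver(|t|^{d+1-n}A(x)\nabla)$ on $\R^n\setminus\R^d$, $d<n-1$, with $A$ real, bounded, measurable and elliptic. When $A$ is symmetric, we solve the Neumann problem in $L^p$ for $1<p\le 2$. No smallness, smoothness or block structure is assumed, and both results pass to complements of Lipschitz graphs with arbitrary constant. Unlike in codimension one, the Regularity problem can fail in any prescribed $L^p$, including $L^2$, even for a diagonal matrix.

The weight destroys the translation invariance behind the classical proofs. We replace it by a Rellich inequality derived from the Poisson semigroup in $t$, and by approximate solutions built by homogenizing $A$ at every scale.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A solution of an elliptic equation carries three kinds of boundary data that one may try to prescribe in $L^p$: its trace, the gradient of its trace, and its flux. They lead to the Dirichlet, Regularity and Neumann problems. None of these is solvable for general bounded measurable coefficients \cite{CFK,MM}, and the theory has grown around two classes of operators. In the first, the oscillation of the coefficients obeys the Carleson condition of Dahlberg, Kenig and Pipher (DKP). In the second, the coefficients are arbitrarily rough but do not depend on the transversal variable $t$.

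In codimension one both classes are well understood. For DKP operators, the Dirichlet problem was solved in \cite{KP01} and the Regularity problem in \cite{DHP,MPT}; see \cite{MT} for the Laplacian on uniformly rectifiable boundaries. For real symmetric $t$-independent operators, all three problems are solvable in $L^2$ thanks to the Rellich identity \cite{JK1,JK2,KP93}. Without symmetry, the Dirichlet and Regularity problems are solvable for some exponent \cite{KKPT,KR,HKMP1,HKMP2}. Mourgoglou \cite{Mou} recently showed that, in dimension at least three, the Neumann problem can fail for every $p$, both for large DKP constants and for non-symmetric $t$-independent matrices. This leaves the symmetric $t$-independent class as the natural place for a Neumann theorem without smallness.

When the boundary has dimension $d<n-1$, one works with the degenerate operators of David, Feneuil and Mayboroda \cite{DFM21}. The Dirichlet problem for analogues of DKP operators is treated in \cite{DFM19,DM,Fen22}. Dai, Feneuil and Mayboroda \cite{DaiFM} solved the Regularity problem in $\R^n\setminus\R^d$ under a small Carleson condition, and Feneuil \cite{FenR} removed the smallness. The results of \cite{DaiFM} need a Carleson bound on the oscillation of the coefficients and, up to a Carleson error, a scalar block in the $t$ variables. That paper also sets out a broader aim: to read the Dirichlet-to-Neumann map as a differentiation on a lower dimensional set, which requires both the Regularity and the Neumann estimates.

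Here we obtain both estimates for the $t$-independent class, for which we know of no earlier result on either problem when $d<n-1$. The answer is not the one that codimension one suggests. The Neumann half of the $L^2$ theory of Jerison, Kenig and Pipher survives, and the Regularity half does not.

We now give the definitions. Let $d\ge1$, $m\ge 2$, $n=d+m$, and
\[
\Omega=\{(x,t)\in\R^d\times\R^m,\ t\ne0\},\qquad w=|t|^{1-m},\qquad L=-\diver(wA\nabla).
\]
The matrix $A=A(x)$ is real and measurable, and for some $\lambda>0$
\begin{equation}\label{ell}
A(x)\xi\cdot\xi\ge\lambda|\xi|^2,\qquad |A(x)\xi|\le\lambda^{-1}|\xi|\qquad\text{for }\xi\in\R^n .
\end{equation}
We write $L^*$ for the operator associated to $A^T$. Let $\dot W$ be the space of functions with $\nabla u\in L^2(w)$. Its elements have a trace $\Tr u\in\dot H^{1/2}(\R^d)$, and $\dot W_0$ denotes the kernel of $\Tr$. By the Lax--Milgram theorem, each $f\in \dot H^{1/2}$ is the trace of a unique solution $u_f\in\dot W$ of $Lu=0$. Likewise, for $g\in\dot H^{-1/2}$ there is $u^g\in \dot W$, unique up to a constant, such that
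\begin{equation}\label{neu}
\iint_\Omega wA\nabla u^g\cdot\nabla\phi=\langle g,\Tr\phi\rangle\qquad\text{for all }\phi\in\dot W .
\end{equation}
The Dirichlet-to-Neumann map $\Lambda$ is defined by $\nabla u^{\Lambda f}=\nabla u_f$. With $W(z,r)=\{|y-z|<r/2,\ r/2\le|s|\le 2r\}$, set
\[
F_W(z,r)=\Big(\fint_{W(z,r)}|F|^2\Big)^{1/2},\quad \wt NF(x)=\sup_{|z-x|<r}F_W(z,r),\quad NF(x)=\sup_{|y-x|<|s|}|F(y,s)| .
\]
The {\bf Dirichlet}, {\bf Regularity} and {\bf Neumann problems} are said to be {\bf solvable in $L^p$} if, respectively,
\[
\|Nu_f\|_p\le C\|f\|_p,\qquad \|\wt N(\nabla u_f)\|_p\le C\|\nabla f\|_p,\qquad \|\wt N(\nabla u^g)\|_p\le C\|g\|_p .
\]
In the first estimate $f$ ranges over $C_0^\infty(\R^d)$. In the other two, $f\in\dot H^{1/2}$ and $g\in\dot H^{-1/2}$ are any data for which the right-hand side is finite.

Our main results are the following.

\begin{Th}\label{ThR}
There is $p_0\in(1,2]$, depending only on $d$, $m$ and $\lambda$, such that for every $A=A(x)$ satisfying \eqref{ell} the Regularity problem is solvable in $L^p$ for $1<p<p_0$. Moreover, for $1<p<2$, it is solvable in $L^p$ if and only if the Dirichlet problem for $L^*$ is solvable in $L^{p'}$.
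\end{Th}

\begin{Th}\label{ThN}
If $A=A(x)$ is symmetric and satisfies \eqref{ell}, then the Neumann problem is solvable in $L^p$ for $1<p\le 2$, with a constant that depends only on $p$, $d$, $m$ and $\lambda$.
\end{Th}

Symmetry does not improve the exponent in Theorem \ref{ThR}.

\begin{Th}\label{ThC}
For every $p\in(1,\infty)$ there is a bounded elliptic diagonal matrix $A=A(x_1)$ for which neither the Regularity problem in $L^p$ nor the Dirichlet problem in $L^{p'}$ is solvable.
\end{Th}

Together these theorems describe in what sense $\Lambda$ is a first order derivative.

\begin{Cor}\label{CorL}
Let $A=A(x)$ be symmetric and satisfy \eqref{ell}. Then $\|\nabla f\|_p\le C\|\Lambda f\|_p$ for $1<p\le2$, and $\Lambda$ extends to an isomorphism from $\dot W^{1,p}(\R^d)$ onto $L^p(\R^d)$ for $1<p<p_0$. On the other hand, the inequality $\|\Lambda f\|_2\le C\|\nabla f\|_2$ fails for some diagonal $A$.
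\end{Cor}

A good class of coefficients should be stable under the flattening of a Lipschitz graph. Ours is, whatever the Lipschitz constant.

\begin{Cor}\label{CorLip}
Let $\varphi:\R^d\to\R^m$ be Lipschitz. Theorems \ref{ThR} and \ref{ThN} hold for $-\diver(|t-\varphi(x)|^{1-m}A(x)\nabla)$ on the complement of the graph of $\varphi$, with $p_0$ and the constants depending also on $\|\nabla\varphi\|_\infty$.
\end{Cor}

The weight in Corollary \ref{CorLip} is comparable to the one used in \cite{DaiFM}, but it is not the same. We do not treat the Neumann problem for non-symmetric matrices.

\subsection{Remarks on the proofs}
In codimension one everything starts from the fact that $\partial_tu$ is a solution. This is false here because of the weight. Nor can one reduce to a half-space: for a general matrix the solutions are not radial in $t$, even if $A$ is constant.

\subsubsection{A Rellich inequality without translations}
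The weight $w$ is the Green function of $(-\Delta_t)^{1/2}$ on $\R^m$, so the Poisson semigroup $\cP_s$ in the variable $t$ decreases it. Since $\cP_s$ commutes with $\nabla$ and with $A(x)$, it decreases the energy, and the loss controls $\nabla u$ near the boundary. We therefore test the equation with $u-\cP_su$. This is close in spirit to Savar\'e's variational difference quotients \cite{Sav} and uses the pointwise identity of C\'ordoba and C\'ordoba \cite{CC}. Applied directly to $u^g$, the resulting inequality diverges logarithmically, so the flux has to be removed first.

\subsubsection{Homogenization at every scale}
At distance $r$ from the boundary, solutions see a homogenized matrix $\ba_r(x)$. We show that $\ba_r$ satisfies a DKP condition and that all the errors of homogenization are Carleson. The input is the solution of the Kato problem \cite{AHLMT}, whose role for $t$-independent operators was established in \cite{HKMP1}. The antisymmetric potentials that we use are the flux correctors of homogenization theory \cite{JKO}. Combining this with explicit solutions for constant matrices (compare \cite{FenG}), we build approximate solutions with any prescribed trace \emph{and} flux.

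\subsubsection{From approximate to true solutions}
For Theorem \ref{ThR} we correct the approximate solution by duality with a Poisson problem, an argument that goes back to \cite{KP95} and was developed in \cite{DaiP,MPT,FenR}. For Theorem \ref{ThN} we correct it with the Rellich inequality.

\subsubsection{The loss of $L^2$}
If the $t$-block of a block diagonal matrix is scalar, the flux concentrates exactly where the conductivity is large. When $m\ge 2$, thin layers that conduct well in only one $t$ direction raise the mean conductivity and yet attract almost no flux. Alternating the two effects at separated scales, in the manner of \cite{MM}, gives Theorem \ref{ThC}.

\section{Elliptic Theory and Tent Spaces}

Implicit constants depend only on $d$, $m$, $\lambda$ and $p$, unless we say otherwise. We write $\hat t=t/|t|$, and $c_m$ is the area of the unit sphere of $\R^m$. A function is \emph{radial} if it depends only on $(x,|t|)$, and $\bar\phi(x,r)$ is the mean of $\phi(x,\cdot)$ on $\{|t|=r\}$. Vectors of $\R^d$ and $\R^m$ are viewed in $\R^n$, whose canonical basis is $e_1,\dots,e_n$, and $e_0=0$. The divergence of a matrix is taken row by row. We set $\psi_r=r^{-d}\psi(\cdot/r)$ and $P_rf=\varrho_r*f$, where $\varrho\in C_0^\infty(B(0,1))$ is a fixed radial probability density on $\R^d$. Finally, $M$ is the Hardy--Littlewood maximal operator.

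We use freely the theory of \cite{DFM21}. The space $C_0^\infty(\R^n)$ is dense in $\dot W$ modulo constants, and $C_0^\infty(\Omega)$ is dense in $\dot W_0$. Functions in $\dot W_0$ satisfy the Poincar\'e inequality on balls centered on $\R^d$. Solutions satisfy the De Giorgi--Nash--Moser estimates inside and at the boundary. In particular, the elliptic measure satisfies
\begin{equation}\label{hold}
\omega^X(\R^d\setminus B(x,r))\le C(|X-x|/r)^\kappa
\end{equation}
for some $\kappa>0$. Every bounded continuous datum $f$ has a unique bounded solution continuous on $\R^n$, namely $\int f\,d\omega^X$, and this is $u_f$ when $f$ is Lipschitz and compactly supported.

Define
\[
\cA F(x)^2=\iint_{|y-x|<|s|}\frac{|F|^2}{|s|^{n}},\qquad \cC F(x)^2=\sup_{B(z,r)\ni x}\ \frac1{r^{d}}\iint_{B(z,r)\times\{|t|<r\}}\frac{|F|^2}{|t|^{m}} .
\]
The following facts hold for all real elliptic matrices, whether or not they depend on $t$.

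\begin{Th}\label{known}
{\rm(a) (\cite[Theorem 8.9]{DFM19}, \cite{MZ})} If $\cC(|t|\nabla u)\le K\|u\|_\infty$ for all bounded solutions, then the elliptic measure is $A_\infty$ and the Dirichlet problem is solvable in $L^q$ for all $q>q_0(d,m,\lambda,K)$.

{\rm(b) (\cite[Theorem 1.5]{DaiP})} If the Regularity problem for $L$ is solvable in $L^p$, then the Dirichlet problem for $L^*$ is solvable in $L^{p'}$.
\end{Th}

Taking $L^2$ means on spheres transfers the tent space inequalities of \cite{CMS,CV} from the half-space to $\Omega$:
\begin{equation}\label{tent}
\iint_\Omega\frac{|F||G|}{|t|^{m}}\lesssim\int_{\R^d}\cA F\,\cC G,\qquad \|\cA(Fh)\|_p\lesssim\|\cC F\|_\infty\|Nh\|_p\quad(1<p<\infty).
\end{equation}
Changing the aperture of the cones in $N$ gives equivalent $L^p$ norms. For $\psi\in C_0^\infty(\R^d)$ we also have
\begin{equation}\label{LP}
\begin{gathered}
\|F\,\psi_{|t|}*g\|_{L^2(w)}\lesssim\|F_W\|_\infty\|g\|_{\dot H^{-1/2}},\\
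\|\cA(F\,\psi_{|t|}*g)\|_p\lesssim\|F_W\|_\infty\|g\|_p\quad\text{if }\textstyle\int\psi=0,\ 1<p<\infty .
\end{gathered}
\end{equation}
When $F=1$, these are Plancherel's theorem and the Littlewood--Paley inequality. The general case follows by bounding the supremum of $\psi_r*g$ on a Whitney region with the Sobolev inequality.

We shall have to keep track of one derivative in $t$. Set $F^\sharp=|F|+|t||\nabla_tF|$. We write $F\in\cB$ if $(F^\sharp)_W\lesssim1$, and $F\in\CM$ if $\cC(F^\sharp)\lesssim1$. Note that $\CM\subset\cB$.

\section{The Equation with Constant Coefficients}

Let $H_0=c_m^{-1}t/|t|^m$, a divergence free field with flux $1$ through each sphere $\{|t|=r\}$, and let $H_j=0$ for $1\le j\le d$.

\begin{Lemma}\label{Lconst}
Let $0\le j\le d$. There are a function $U_j$, an antisymmetric matrix $S_j$ and a vector field $T_j$, depending smoothly on an elliptic matrix $\ba$ and on $t\neq0$, and homogeneous in $t$ of degrees $1$, $2-m$ and $1-m$ respectively, such that
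\[
w\,\ba(e_j+\nabla U_j)=H_j+\diver S_j+T_j .
\]
Moreover $U_0>0$, and $T_j$ is divergence free and tangent to the spheres $\{x\}\times\{|t|=r\}$.
\end{Lemma}

\begin{proof}
We first choose $U_j$ so that $J=w\ba(e_j+\nabla U_j)-H_j$ is divergence free and has zero flux through the spheres. For $j\ge1$, take the linear function of $t$ for which the last $m$ components of $\ba(e_j+\nabla U_j)$ vanish.

For $j=0$, identify homogeneous functions with functions on the unit sphere, and consider
\[
\mathcal T_0V=\diver(w\ba^T\nabla V)\ \ (V\text{ of degree }0),\qquad \mathcal T_1U=\diver(w\ba\nabla U)\ \ (U\text{ of degree }1).
\]
These are elliptic operators on the sphere. They are adjoint to each other, because $V\mathcal T_1U-U\mathcal T_0V$ is the divergence of a field of degree $1-m$ and so has mean zero.

By the strong maximum principle, the kernel of $\mathcal T_0$ consists of the constants. Hence the kernel of $\mathcal T_1$ is spanned by one function $U$, and the range of $\mathcal T_0$ is $U^\perp$. If $U$ changed sign, $U^\perp$ would contain a strictly positive function, which is impossible since $\mathcal T_0V\le0$ at a maximum of $V$. So we may assume that $U\ge0$, and then $U>0$ by Harnack's inequality.

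The flux of $w\ba\nabla U$ is positive, since by the divergence theorem and homogeneity it equals
\[
\frac1{\log 2}\int_{1<|t|<2}w\,\ba\nabla U\cdot\nabla\log U\,dt .
\]
We let $U_0$ be the multiple of $U$ with flux $1$. It depends smoothly on $\ba$ because the kernel has constant dimension.

Now let $J^x$ be formed by the first $d$ components of $J$. The function $J\cdot\hat t$ has mean zero on the sphere, so there is $\psi$ of degree $0$ with $\Delta\psi=|t|^{m-3}J\cdot\hat t$. Set
\[
S_j=J^x\otimes t-t\otimes J^x+|t|^{3-m}(\hat t\otimes\nabla\psi-\nabla\psi\otimes\hat t).
\]
By Euler's relation, the first $d$ components of $\diver S_j$ form $J^x$. Since $\nabla\hat t$ is symmetric, $\hat t\cdot\diver S_j=\diver(|t|^{3-m}\nabla\psi)=J\cdot\hat t$. Thus $T_j=J-\diver S_j$ is tangent to the spheres, and it is divergence free because $S_j$ is antisymmetric.
\end{proof}

\section{Carleson Estimates on the Correctors}

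In this section all functions live on $\R^d$, the derivatives $\partial_i$ with $i>d$ are zero, and $r,s,R$ are powers of $2$. We write $(F_r)\in\Car$ if
\[
\sum_{r\le R}\int_{B(x,R)}|F_r|^2\lesssim R^d\qquad\text{for all $x$ and $R$}.
\]
For $e\in\R^n$, the corrector $\chi_r=\chi_r^e$ and its flux $q_r=q_r^e$ are defined by
\begin{equation}\label{corr}
r^{-2}\chi_r-\diver q_r=0,\qquad q_r=A(e+\nabla\chi_r).
\end{equation}
That is, $\chi_r=r^2(1+r^2\mathcal L)^{-1}\diver(Ae)$, where $\mathcal L=-\diver A\nabla$ acts on $\R^d$. The exponential off-diagonal (Gaffney) bounds for the resolvent \cite[Section 2]{AHLMT} give a meaning to this formula. A star indicates the same objects for $A^T$.

\begin{Lemma}\label{Lchi}
For $|e|=1$ we have $|\chi_r|\lesssim r$, $\fint_{B(x,r)}|\nabla\chi_r|^2\lesssim1$, and $(\chi_r/r)\in\Car$.
\end{Lemma}

\begin{proof}
The Gaffney bounds give $\fint_{B(x,r)}(|\chi_r/r|^2+|\nabla\chi_r|^2)\lesssim1$, and then Moser's estimate gives $|\chi_r|\lesssim r$.

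The Kato estimate $\|(\mathcal L^*)^{1/2}f\|_2\approx\|\nabla f\|_2$ of \cite{AHLMT} allows us to write $\diver F=\mathcal L^{1/2}h$ with $\|h\|_2\lesssim\|F\|_2$. The quadratic estimate for maximal accretive operators \cite{McI} then yields
\[
\sum_r\|r(1+r^2\mathcal L)^{-1}\diver F\|_2^2\lesssim\|F\|_2^2 .
\]
(The sum is comparable to the usual integral, by the resolvent identity.) Apply this to $F=Ae\1_{B(x,4R)}$, and use the Gaffney bounds for the rest of $Ae$.
\end{proof}

Define
\[
\gamma_r(x)^2=r^{-2}\sum_{i=1}^n\fint_{B(x,4r)}\big(|\chi_r^{e_i}|^2+|\chi_{2r}^{e_i}|^2+|\chi_r^{*,e_i}|^2\big).
\]
Then $\gamma_r\lesssim1$ and $(\sup_{B(\cdot,r)}\gamma_r)\in\Car$. The difference $\zeta_r=\chi_{2r}-\chi_r$ satisfies
\begin{equation}\label{zeta}
r^{-2}\zeta_r-\diver A\nabla\zeta_r=\tfrac34r^{-2}\chi_{2r},
\end{equation}
so Caccioppoli's inequality gives $\fint_{B(x,2r)}|\nabla\zeta_r|^2\lesssim\gamma_r(x)^2$.

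Let $\Xi$ be the radial solution of $-\Delta\Xi=\delta_0-\varrho$ supported in the closed unit ball. Its gradient is integrable, and $|\widehat{\nabla\Xi}(\xi)|\lesssim\min(|\xi|,|\xi|^{-1})$.

\begin{Lemma}\label{Lflux}
Let $k\in L^1(\R^d)$ be supported in $B(0,2)$ and satisfy $|\hat k(\xi)|\lesssim\min(|\xi|,|\xi|^{-1})$. Then $(k_r*q_r^e)\in\Car$ for $|e|=1$.
\end{Lemma}

\begin{proof}
Fix a unit vector $e'$, and let $\chi_s^*$, $q_s^*$ be associated to $A^T$ and $e'$. Expanding $\diver(\zeta_sq_s^*)$ with \eqref{corr} and $\diver(\chi_s^*A\nabla\zeta_s)$ with \eqref{zeta}, and subtracting, we obtain
\[
e'\cdot(q_{2s}-q_s)=e'\cdot A\nabla\zeta_s=\mu_s+\diver(\zeta_sq_s^*-\chi_s^*A\nabla\zeta_s),\qquad\mu_s=-\tfrac34s^{-2}\chi_s^*\chi_{2s}.
\]
The first term is quadratically small on average, and the second is a divergence.

Test the equation of $\chi_s^*$ with $\chi_s^*\zeta_s^2$ times the square of a cut-off, and use $|\chi_s^*|\lesssim s$. This gives
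\[
\fint_{B(x,s)}\zeta_s^2|\nabla\chi_s^*|^2\lesssim\fint_{B(x,2s)}(\zeta_s^2+s^2|\nabla\zeta_s|^2)\lesssim s^2\gamma_s(x)^2 .
\]
Also $\mu_s-P_s\mu_s=-s\diver((\nabla\Xi)_s*\mu_s)$, with $|\mu_s|\lesssim|\chi_s^*|/s$. Altogether,
\[
e'\cdot(q_{2s}-q_s)=\nu_s+s\diver Y_s,\qquad (Y_s)\in\Car,\qquad|\nu_s|+s|\nabla\nu_s|\lesssim\gamma_s^2,
\]
where $\nu_s=P_s\mu_s$. As $s\to0$, $\nabla\chi_s$ tends weakly to $0$ in $L^2_{loc}$. Hence
\[
e'\cdot q_r=e'\cdot Ae+\sum_{s<r}(\nu_s+s\diver Y_s).
\]

Fix a ball $B$ of radius $R$, and a cut-off $\eta$ equal to $1$ on $4B$, supported in $5B$, with $|\nabla\eta|\lesssim1/R$. Set $b=\eta(e'\cdot Ae+\sum_{s<R}\nu_s)$. By the Carleson condition, used first at scale $s$ and then at scale $R$,
\[
\int_{5B}\Big(\sum_{s<R}\gamma_s^2\Big)^2\le2\sum_{s<R}\int_{5B}\gamma_s^2\sum_{s'\le s}\gamma_{s'}^2\lesssim\sum_{s<R}\int_{6B}\sup_{B(\cdot,s)}\gamma_s^2\lesssim R^d .
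\]
Thus $\|b\|_2^2\lesssim R^d$. On $B$, for $r\le R$,
\[
k_r*(e'\cdot q_r)=k_r*b-\sum_{r\le s<R}k_r*(\eta\nu_s)+\sum_{s<r}s\,k_r*\diver(\eta Y_s).
\]
By Plancherel's theorem, $\sum_r\|k_r*b\|_2^2\lesssim\|b\|_2^2$, and
\[
\|k_r*(\eta\nu_s)\|_2\lesssim\frac rs\|\gamma_s\|_{L^2(5B)},\qquad\|s\,k_r*\diver(\eta Y_s)\|_2\lesssim\frac sr\|Y_s\|_{L^2(5B)} .
\]
Schur's test concludes the proof.
\end{proof}

\begin{Prop}\label{Phom}
There are a compact convex set $\mathcal K$ of elliptic matrices, depending only on $d,m,\lambda$, and functions $\ba_r:\R^d\to\mathcal K$ with $r|\nabla\ba_r|\lesssim1$, such that for $|e|=1$
\[
q_r^e=\ba_re+\diver\tau_r^e+\epsilon_r^e ,
\]
where $\tau_r^e$ is an antisymmetric $n\times n$ matrix and the families $r\nabla\ba_r$, $\ba_{2r}-\ba_r$, $\tau_r^e/r$ and $\epsilon_r^e$ belong to $\Car$.
\end{Prop}

\begin{proof}
Define $\ba_r^0$ by $\ba_r^0e=P_rq_r^e$. By Lemma \ref{Lchi}, $\ba_r^0$ and $r\nabla\ba_r^0$ are bounded. By Lemma \ref{Lflux}, $r\nabla\ba_r^0$ and
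\[
(\ba_{2r}^0-\ba_r^0)e=(P_{2r}-P_r)q_r+P_{2r}(A\nabla\zeta_r)
\]
are in $\Car$.

Let $\psi=r^2\,\Xi_r*q_r$ and $(\tau_r)_{ij}=\partial_i\psi_j-\partial_j\psi_i$. Then $(\tau_r/r)\in\Car$ by Lemma \ref{Lflux}. Since $-\Delta\psi=q_r-P_rq_r$,
\[
q_r=\ba_r^0e+\diver\tau_r-\nabla\diver\psi .
\]
By \eqref{corr}, $\nabla\diver\psi=(\nabla\Xi)_r*\chi_r/r$, which is in $\Car$.

It remains to make the matrix elliptic. We have $\nabla\chi_r\cdot q_r=\diver(\chi_rq_r)-r^{-2}\chi_r^2$, so $P_r(\nabla\chi_r\cdot q_r)\le C\gamma_r$. Also $|P_r\nabla\chi_r|\le C\gamma_r$. Therefore
\[
e\cdot\ba_r^0e\ge\lambda P_r|e+\nabla\chi_r|^2-C\gamma_r\ge\lambda-C'\gamma_r .
\]
Let $\mathcal K=\{\ba:\ \ba\xi\cdot\xi\ge\lambda|\xi|^2,\ |\ba|\le C_0\}$ with $C_0$ large, and let $\ba_r$ be the nearest point of $\mathcal K$ to $\ba_r^0$. The projection on $\mathcal K$ is $1$-Lipschitz, and $|\ba_r-\ba_r^0|\lesssim\gamma_r$, so this difference can be included in $\epsilon_r^e$.
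\end{proof}

\section{Approximate Solutions}

We first construct substitutes for the functions $|t|,x_1,\dots,x_d$, which are exact solutions when $A=I$.

\begin{Prop}\label{Ppsi}
For $0\le j\le d$ there are a function $\Psi_j\in W^{1,2}_{loc}(\Omega)$, a matrix field $\Sigma_j\in\cB$ and a vector field $E_j\in\CM$ such that $|\Psi_j|\lesssim|t|\lesssim\Psi_0$, $\nabla\Psi_j\in\cB$, and
\begin{equation}\label{weak}
\iint_\Omega h\,wA(e_j+\nabla\Psi_j)\cdot\nabla\phi=\iint_\Omega hH_j\cdot\nabla\phi+\iint_\Omega w\,(hE_j-|t|\Sigma_j\nabla h)\cdot\nabla\phi
\end{equation}
for every radial $h\in C_0^\infty(\Omega)$ and every $\phi\in W^{1,2}_{loc}(\Omega)$.
\end{Prop}

\begin{proof}
Let $\eta$ be a small power of $2$. Take a smooth dyadic partition of unity $\sum_r\theta_r(|t|)=1$, with $\theta_r$ supported in $\{r/2<\eta|t|<2r\}$. Set
\[
\xi^r(x,t)=e_j+(\nabla_tU_j)(\ba_r(x),t),\qquad \Psi_j=\sum_r\theta_r\Big(U_j(\ba_r(x),t)+\sum_{i=1}^n\xi^r_i\chi_r^{e_i}\Big).
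\]
The correctors contribute at most $C\eta|t|$, so we can fix $\eta$ such that $\Psi_0\approx|t|$. The other bounds on $\Psi_j$ follow from Lemma \ref{Lchi}.

Write $F\simeq G$ if $F-G\in\CM$. We use the following remark repeatedly. Suppose that $(F_r)\in\Car$ and that $b_r(x,t)$ is supported in $\supp\theta_r$, with $b_r^\sharp\lesssim1$. Then $\sum b_rF_r\simeq0$.

When we differentiate $\Psi_j$, a derivative falling on $\ba_r$ produces $r\nabla\ba_r$, and one falling on $\theta_r\xi_i^r$ produces $\chi_r/r$. Since $\sum\nabla\theta_r=0$, the sum $\sum U_j(\ba_r,t)\nabla\theta_r$ only involves the differences $\ba_{2r}-\ba_r$. Hence, by Proposition \ref{Phom},
\[
A(e_j+\nabla\Psi_j)\simeq\sum_{r,i}\theta_r\xi_i^rq_r^{e_i}\simeq\sum_r\theta_r\ba_r\xi^r+\sum_{r,i}\theta_r\xi_i^r\diver\tau_r^{e_i}.
\]
We apply Lemma \ref{Lconst} to $w\ba_r\xi^r$ and move the divergences outside the sums. The commutators are again controlled by $r\nabla\ba_r$, $\ba_{2r}-\ba_r$ and $\tau_r/r$. We obtain
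\[
wA(e_j+\nabla\Psi_j)=H_j+\diver(w|t|\Sigma_j)+T+wE_j,\qquad E_j\in\CM,
\]
where
\[
w|t|\Sigma_j=\sum_r\theta_r\Big(S_j(\ba_r,t)+w\sum_i\xi_i^r\tau_r^{e_i}\Big),\qquad T=\sum_r\theta_rT_j(\ba_r,t).
\]
The matrix $\Sigma_j$ is antisymmetric and belongs to $\cB$, so $\diver(hw|t|\Sigma_j)$ is divergence free. The field $hT$ is divergence free as well, because $h$, $\theta_r$ and $\ba_r$ are constant on the spheres to which $T_j$ is tangent. This gives \eqref{weak}.
\end{proof}

\begin{Prop}\label{Papp}
Let $1<p<\infty$, $f\in\dot H^{1/2}$ with $\nabla f\in L^p$, and $g\in\dot H^{-1/2}\cap L^p$. Set
\[
v=P_{|t|}f+\sum_{j=1}^d\Psi_jP_{|t|}\partial_jf-\Psi_0P_{|t|}g .
\]
Then $v\in\dot W$, $\Tr v=f$, and there is $E\in L^2(w)$ such that
\begin{equation}\label{app}
\iint_\Omega wA\nabla v\cdot\nabla\phi=\langle g,\Tr\phi\rangle+\iint_\Omega wE\cdot\nabla\phi\qquad\text{for all }\phi\in\dot W .
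\end{equation}
Moreover $\wt N(\nabla v)\lesssim M(\nabla f)+Mg$ and $\|\cA(E^\sharp)\|_p\lesssim\|\nabla f\|_p+\|g\|_p$.
\end{Prop}

\begin{proof}
Let $h_j=P_{|t|}\partial_jf$ for $j\ge1$, and $h_0=-P_{|t|}g$. With $\psi(x)=-x\varrho(x)$, which has mean zero, we have $\partial_rP_rf=\psi_r*\nabla f$ (with a scalar product) and $\partial_rP_rg=\diver(\psi_r*g)$. Thus
\[
\nabla v=\sum_{j=0}^dh_j(e_j+\nabla\Psi_j)+(\psi_{|t|}*\nabla f)\,\hat t+\sum_{j=0}^d\Psi_j\nabla h_j .
\]
This gives the bound on $\wt N(\nabla v)$ and, by \eqref{LP}, the fact that $v\in\dot W$. The trace of $v$ is $f$ because $|\Psi_j|\lesssim|t|$.

Let $\phi\in C_0^\infty(\R^n)$. Apply \eqref{weak} to $h_j$ multiplied by a radial cut-off which, on $\supp\phi$, vanishes for $|t|<\epsilon/2$ and equals $1$ for $|t|>\epsilon$. The term in which the cut-off is differentiated tends to $0$ with $\epsilon$, since $h_j\Sigma_j\in L^2(w)$. So \eqref{weak} holds with $h=h_j$. Next,
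\[
\iint_\Omega h_0H_0\cdot\nabla\phi=-\int_{\R^d}\int_0^\infty P_rg\,\partial_r\bar\phi\,dr\,dx=\int_{\R^d} g\Tr\phi-\frac1{c_m}\iint_\Omega w\,(\psi_{|t|}*g)\cdot\nabla_x\phi .
\]
We obtain \eqref{app} with
\[
E=\sum_{j=0}^d\big(h_jE_j-|t|\Sigma_j\nabla h_j+\Psi_jA\nabla h_j\big)+(\psi_{|t|}*\nabla f)A\hat t-c_m^{-1}\psi_{|t|}*g .
\]
The terms $h_jE_j^\sharp$ are estimated by \eqref{tent}. Every other term in $E^\sharp$ is the product of a function with bounded Whitney averages and of a convolution of $\nabla f$ or $g$ with a kernel of mean zero, and is estimated by \eqref{LP}. Finally $E\in L^2(w)$ by \eqref{LP}, so \eqref{app} extends to $\dot W$ by density.
\end{proof}

\section{Proof of Theorem \ref{ThR}: The Regularity Problem}

We begin with a local $S\le N$ estimate for the adjoint operator. The integration by parts is that of \cite{KP01}, with $\Psi_0$ in place of the distance to the boundary.

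\begin{Lemma}\label{LSN}
Let $z$ be a weak solution of $L^*z=h$, where $h$ is bounded with compact support in $\Omega$. For every ball $B\subset\R^d$ of radius $R$,
\[
\iint_{B\times\{|t|<R\}}|\nabla z|^2|t|^{2-m}\lesssim\int_{CB}(Nz)^2+\iint_{2B\times\{|t|<2R\}}|z||h||t| .
\]
\end{Lemma}

\begin{proof}
Take a radial cut-off $\vartheta$ equal to $1$ on $B\times\{\epsilon<|t|<R\}$, supported in $2B\times\{\epsilon/2<|t|<2R\}$, with $|t||\nabla\vartheta|\lesssim|t|/R+\1_{|t|<\epsilon}$. Set $I=\iint\vartheta^2\Psi_0\,wA^T\nabla z\cdot\nabla z$. Testing the equation with $z\vartheta^2\Psi_0$ gives
\[
I=\iint hz\vartheta^2\Psi_0-\iint z\Psi_0\,wA^T\nabla z\cdot\nabla\vartheta^2-\frac12\iint\vartheta^2\,wA\nabla\Psi_0\cdot\nabla(z^2).
\]
By \eqref{weak}, the last integral equals
\[
-\iint z^2H_0\cdot\nabla\vartheta^2+\iint w\,(\vartheta^2E_0-|t|\Sigma_0\nabla\vartheta^2)\cdot\nabla(z^2).
\]
We use $\Psi_0\approx|t|$ and the Cauchy--Schwarz inequality, and absorb $I$, to get
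\[
I\lesssim\iint|z||h||t|\vartheta^2+\iint z^2\Big(|t||\nabla\vartheta|+|t|^2|\nabla\vartheta|^2(1+|\Sigma_0|^2)+\vartheta^2|E_0|^2\Big)\frac1{|t|^m}.
\]
In the last integral, $z^2$ is integrated against a Carleson measure, uniformly in $\epsilon$. Apply Carleson's inequality and let $\epsilon\to0$.
\end{proof}

\noindent{\em Proof of Theorem \ref{ThR}.} Lemma \ref{LSN} with $h=0$ and Theorem \ref{known}(a) show that the Dirichlet problem for $L^*$ is solvable in $L^q$ for all large $q$. In view of Theorem \ref{known}(b), it remains to prove the following: if $1<p<2$ and the Dirichlet problem for $L^*$ is solvable in $L^q$, $q=p'$, then the Regularity problem for $L$ is solvable in $L^p$.

\smallskip
{\bf Step 1: Reduction.} Let $u=u_f$, and let $v,E$ be given by Proposition \ref{Papp} with $g=0$. For a dyadic cube $Q\subset\R^d$ of side $\ell_Q$, set $U_Q=10Q\times\{\ell_Q/10<|t|<10\ell_Q\}$. The inequalities of Caccioppoli, Moser and Poincar\'e give
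\[
\wt N(\nabla u)(x)\lesssim M(\nabla f)(x)+\sup_{Q\ni x}\ \frac1{\ell_Q}\fint_{U_Q}|u-v| .
\]
Let $\Phi$ be this supremum, restricted to an arbitrary finite family of cubes. It suffices to prove that $\|\Phi\|_p\lesssim\|\nabla f\|_p$.

Choose $\psi\ge0$ with $\|\psi\|_q=1$ and $\|\Phi\|_p=\int\Phi\psi$. Split the union of the cubes into disjoint sets $G_Q\subset Q$ on which the supremum is attained at $Q$, and set $\psi_Q=\int_{G_Q}\psi$. Then
\[
\|\Phi\|_p=\iint h\,(u-v),\qquad h=\operatorname{sgn}(u-v)\sum_Q\frac{\psi_Q}{\ell_Q|U_Q|}\1_{U_Q}.
\]
Let $z\in\dot W_0$ solve $L^*z=h$. Since $u-v\in\dot W_0$, \eqref{app} and \eqref{tent} give
\begin{equation}\label{dual}
\|\Phi\|_p=\iint wA\nabla(u-v)\cdot\nabla z=-\iint wE\cdot\nabla z\lesssim\|\nabla f\|_p\,\|\cC(|t|\nabla z)\|_q .
\end{equation}

\smallskip
{\bf Step 2: The size of $z$.} Take smooth functions with $\1_{30Q}\le\eta_Q\le\1_{40Q}$, and set $\Theta=\sum\psi_Q|Q|^{-1}\eta_Q$. For $\phi\ge0$ we have $\int\Theta\phi\lesssim\int\psi\,M\phi$, so $\|\Theta\|_q\lesssim1$.

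Let $z_Q\in\dot W_0$ solve $L^*z_Q=(\ell_Q|U_Q|)^{-1}\1_{U_Q}$, and let $u^*_\eta$ denote the solution for $L^*$ with boundary values $\eta$. We claim that $0\le z_Q\lesssim|Q|^{-1}u^*_{\eta_Q}$. By scaling we may assume that $\ell_Q=1$. The Poincar\'e inequality bounds the energy of $z_Q$, and Moser's estimate then gives $z_Q\le C$ on $U_Q$. On the same set $u^*_{\eta_Q}\ge c$, by \eqref{hold} and Harnack's inequality. The claim follows from the maximum principle.

Consequently $|z|\le\sum\psi_Qz_Q\lesssim u^*_\Theta$, and our hypothesis gives $\|Nz\|_q\lesssim1$.

\smallskip
{\bf Step 3: The square function of $z$.} Let $N_*$ be a non-tangential maximal function with large aperture. The last integral in Lemma \ref{LSN} is bounded by
\[
C\sum_{Q\subset CB}\psi_Q\sup_{U_Q}|z|\lesssim\int_{CB}\Theta\,N_*z .
\]
Hence $\cC(|t|\nabla z)^2\lesssim M((N_*z)^2+\Theta^2)$. Since $q>2$, we get $\|\cC(|t|\nabla z)\|_q\lesssim1$, and \eqref{dual} finishes the proof. \hfill$\square$

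\section{Rellich Estimates}

In this section and the next, $A$ is symmetric. Let $p_s(t)=cs(s^2+|t|^2)^{-(m+1)/2}$ be the Poisson kernel of $\R^m$, and let $\cP_s$ be the convolution with $p_s$ in the variable $t$. Since $w$ is a multiple of $\int_0^\infty p_s\,ds$, the semigroup property gives
\begin{equation}\label{super}
\cP_sw=(s^2+|t|^2)^{(1-m)/2},\qquad\text{so that}\qquad w-\cP_sw\ge\tfrac14w\1_{|t|<s}.
\end{equation}
In particular, $\cP_s$ is a contraction on $L^2(\R^m,w)$. The Riesz transforms are bounded on that space because $w\in A_2(\R^m)$. From $1-\cP_s=\int_0^s\cP_{s'}(-\Delta_t)^{1/2}ds'$ we deduce that, for $y\in\dot W$ and almost every $x$,
\begin{equation}\label{riesz}
\int w|y-\cP_sy|^2dt\lesssim s^2\int w|\nabla_ty|^2dt .
\end{equation}
Thus $y-\cP_sy\in\dot W\cap L^2(w)$, with gradient $\nabla y-\cP_s\nabla y$.

Set
\[
I_s(x)=\int_{|t|<s}w|\nabla y|^2dt,\qquad D_s(x)=\iint w(t)p_s(t-t')|\nabla y(x,t)-\nabla y(x,t')|^2dt\,dt' .
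\]
By symmetry, $2Aa\cdot(a-b)=Aa\cdot a-Ab\cdot b+A(a-b)\cdot(a-b)$. Take $a=\nabla y(x,t)$ and $b=\nabla y(x,t')$, and integrate against $w(t)p_s(t-t')$. Since $A$ does not depend on $t$, \eqref{super} gives the basic inequality
\begin{equation}\label{rel}
I_s(x)+D_s(x)\lesssim\int wA\nabla y\cdot\nabla(y-\cP_sy)\,dt .
\end{equation}
The averages $(c_ms)^{-1}\int_{|t|<s}wy\,dt$ converge to $\Tr y$ in $L^2_{loc}$ as $s\to0$. Hence, for every open set $O\subset\R^d$,
\begin{equation}\label{trace}
\int_O|\nabla\Tr y|^2\lesssim\liminf_{s\to0}\frac1s\int_OI_s .
\end{equation}

\begin{Lemma}\label{Lrel}
Let $y\in\dot W$ and $E\in L^2(w)$ satisfy
\begin{equation}\label{pn}
\iint_\Omega wA\nabla y\cdot\nabla\phi=\iint_\Omega wE\cdot\nabla\phi\qquad\text{for all }\phi\in\dot W,
\end{equation}
and set $K^2=\iint(E^\sharp)^2|t|^{-m}\approx\|\cA(E^\sharp)\|_2^2$. Then
\[
\|\nabla\Tr y\|_2^2+\int_{\R^d}\iint w(t)\frac{|\nabla y(x,t)-\nabla y(x,t')|^2}{|t-t'|^{m+1}}\,dt\,dt'\,dx\lesssim K^2 .
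\]
\end{Lemma}

\begin{proof}
By \eqref{rel} and \eqref{pn},
\[
\int(I_s+D_s)\lesssim\int_{\R^d}\iint p_s(t-t')\,(wE)(x,t)\cdot(\nabla y(x,t)-\nabla y(x,t'))\,dt\,dt'\,dx .
\]
We split the integral according to whether or not $|t-t'|<\frac12\min(|t|,|t'|)$.

Outside this region $|t-t'|\ge|t|/3$, and the corresponding values of $t'$ have $p_s$-measure at most $Cs/|t|$. By the Cauchy--Schwarz inequality, this part contributes at most $CK(s\int D_s)^{1/2}$.

The region itself is symmetric in $(t,t')$, so there we may replace $(wE)(x,t)$ by half of the difference $(wE)(x,t)-(wE)(x,t')$. Since $p_s(\tau)\lesssim s|\tau|^{-m-1}$, the fundamental theorem of calculus gives, on this region,
\[
\iint p_s(t-t')\frac{|(wE)(x,t)-(wE)(x,t')|^2}{w(t)}\,dt\,dt'\lesssim s\int\frac{|t||\nabla_t(wE)|^2}{w}\,dt\lesssim s\int\frac{(E^\sharp)^2}{|t|^m}\,dt .
\]
So this part also contributes at most $CK(s\int D_s)^{1/2}$.

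As $\int D_s$ is finite, we conclude that $\int(I_s+D_s)\lesssim sK^2$. Divide by $s$, let $s\to0$, and use \eqref{trace} and Fatou's lemma.
\end{proof}

When the trace vanishes as well, the control on the oscillation of $\nabla y$ improves to a control on $\nabla y$ itself.

\begin{Lemma}\label{Lzero}
If in Lemma \ref{Lrel} we have $\Tr y=0$, then $\iint_\Omega|\nabla y|^2|t|^{-m}\lesssim K^2$.
\end{Lemma}

\begin{proof}
Let $r$ be a power of $2$, and write $\|F\|_r^2=\int_{\R^d}\fint_{r<|t|<2r}|F|^2$. Take a smooth function $\theta(|t|)\ge0$ supported in $\{r<|t|<2r\}$, with $\int w\theta\,dt=1$ and $\theta+r|\nabla\theta|\lesssim1/r$. Set $\langle F\rangle(x)=\int w\theta F\,dt$ and
\[
\alpha_r=\|\nabla y\|_r,\qquad o_r=\|\nabla y-\langle\nabla y\rangle\|_r,\qquad\epsilon_r=\|E\|_r+\sum_{k\ge0}2^{-k}o_{2^{-k}r}.
\]
Lemma \ref{Lrel} gives $\sum_r\epsilon_r^2\lesssim K^2$, so it suffices to prove that $\alpha_r\lesssim\epsilon_r$.

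Let $c(x)=\langle\nabla_ty\rangle\in\R^m$. An integration by parts in $t$ shows that $\|r\nabla_xc\|_2\lesssim\alpha_r$. The Poincar\'e inequality in the annulus gives $\|y-\langle y\rangle-t\cdot c\|_r\lesssim r\,o_r$. Next, $\hat t$ has mean zero on spheres, so $\partial_s\bar y$ is the spherical mean of $\hat t\cdot(\nabla_ty-c)$. Hence $\int_r^{2r}\|\partial_s\bar y\|_2\,ds\lesssim r\,o_r$. Summing over all smaller scales and using $\Tr y=0$, we get $\|\langle y\rangle\|_2\lesssim r\epsilon_r$. Therefore
\[
\|y-t\cdot c\|_r\lesssim r\epsilon_r .
\]

We test \eqref{pn} with
\[
\phi=\theta\,\Big(y+\frac{t\cdot c}{m-1}\Big),\qquad\text{for which}\qquad\|\nabla\phi\|_r\lesssim\frac{\alpha_r+\epsilon_r}r .
\]
In polar coordinates, $\int w\,(t\cdot c)\nabla\theta\,dt=-c/m$. So, up to an error of size $C\epsilon_r$ in $L^2(\R^d)$,
\[
\int w\nabla\phi\,dt=\langle\nabla y\rangle+\frac c{m-1}-\frac m{m-1}\cdot\frac cm=\langle\nabla y\rangle .
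\]
Equation \eqref{pn} can be written
\[
\int_{\R^d}A\langle\nabla y\rangle\cdot\Big(\int w\nabla\phi\,dt\Big)dx=\iint_\Omega w\big(A(\langle\nabla y\rangle-\nabla y)+E\big)\cdot\nabla\phi .
\]
By ellipticity, $\|\langle\nabla y\rangle\|_2^2\lesssim\epsilon_r(\alpha_r+\epsilon_r)$. Since $\alpha_r\le\|\langle\nabla y\rangle\|_2+\epsilon_r<\infty$, it follows that $\alpha_r\lesssim\epsilon_r$.
\end{proof}

\section{Proof of Theorem \ref{ThN}: The Neumann Problem}

Let $u=u^g$ and $f=\Tr u$.

\smallskip
{\bf Step 1: The case $p=2$.} Let $v_1$ be given by Proposition \ref{Papp} for the data $(0,g)$. By \eqref{neu} and \eqref{app}, $u-v_1$ satisfies \eqref{pn} with $K\lesssim\|g\|_2$, and its trace is $f$. Lemma \ref{Lrel} gives
\begin{equation}\label{L2}
\|\nabla f\|_2\lesssim\|g\|_2 .
\end{equation}
We can now apply Proposition \ref{Papp} to the data $(f,g)$, and we call $v$ the resulting function. Then $y=u-v$ satisfies \eqref{pn} with $K\lesssim\|g\|_2$, and has zero trace. By Lemma \ref{Lzero},
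\[
\|\wt N(\nabla u)\|_2^2\lesssim\|\wt N(\nabla v)\|_2^2+\iint_\Omega|\nabla y|^2|t|^{-m}\lesssim\|g\|_2^2 .
\]

\smallskip
{\bf Step 2: Atoms.} We show that $\|\nabla f\|_1\lesssim1$ when $g$ is an atom. Our class of operators is invariant under dilations and under translations in $x$. So we may assume that $g$ is supported in $B(0,1)$, with $|g|\le1$ and $\int g=0$.

Let $R\ge4$, and let $F\in L^2(w)$ have norm $1$ and be supported in $\{|X|>R\}$. Let $z\in\dot W$ solve \eqref{pn} with $E=F$. Then $z$ solves $\diver(wA\nabla z)=0$ in the whole ball $\{|X|<R\}$ of $\R^n$. Since $w\in A_2(\R^n)$, the H\"older estimate of Fabes, Kenig and Serapioni \cite{FKS} and the Poincar\'e inequality bound the oscillation of $z$ on the unit ball by $CR^{(1-d)/2-\kappa}$, for some $\kappa>0$. As $\iint wF\cdot\nabla u=\int g\Tr z$, we obtain by duality
\[
\iint_{|X|>R}w|\nabla u|^2\lesssim R^{1-d-2\kappa}.
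\]

Let $\eta(x)$ be a cut-off equal to $1$ on $\{2R\le|x|\le4R\}$, supported in $\{|x|>R\}$, with $|\nabla\eta|\lesssim1/R$. Test \eqref{neu} with $\eta^2(u-\cP_su)$, whose trace vanishes on the support of $g$. By \eqref{rel} and \eqref{riesz}, applied to $y=u$,
\[
\int\eta^2I_s\lesssim\frac1R\iint_{|x|>R}w|\nabla u||u-\cP_su|\lesssim\frac sR\iint_{|x|>R}w|\nabla u|^2\lesssim sR^{-d-2\kappa}.
\]
By \eqref{trace}, $\int_{2R<|x|<4R}|\nabla f|\lesssim R^{-\kappa}$. Summing over dyadic $R$, and using \eqref{L2} on $B(0,8)$, we get $\|\nabla f\|_1\lesssim1$.

\smallskip
{\bf Step 3: Interpolation.} The linear map $g\mapsto\nabla f$ is bounded on $L^2$ and from $H^1$ to $L^1$. It is therefore bounded on $L^p$ for $1<p\le2$. Theorem \ref{ThR} now gives $\|\wt N(\nabla u)\|_p\lesssim\|g\|_p$ for $1<p<p_0$, and Marcinkiewicz interpolation with Step 1 gives all $1<p\le2$. We have argued with $g\in C_0^\infty$ of mean zero. Such functions are dense in $L^p\cap\dot H^{-1/2}$, and the general case follows by Fatou's lemma. \hfill$\square$

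\medskip
\noindent{\em Proof of Corollary \ref{CorL}.} The first inequality was obtained in Step 3. Testing \eqref{neu} with $\phi(x)\min(1,(2-|t|/\epsilon)_+)$ and letting $\epsilon\to0$ gives $\|\Lambda f\|_p\lesssim\|\wt N(\nabla u_f)\|_p$. So $\Lambda$ is bounded from $\dot W^{1,p}$ to $L^p$ for $1<p<p_0$, by Theorem \ref{ThR}. It is bounded from below, and its range contains every $g\in C_0^\infty$ of mean zero, so it is an isomorphism. Finally, if $\|\Lambda f\|_2\le C\|\nabla f\|_2$, then Theorem \ref{ThN} implies that the Regularity problem is solvable in $L^2$. This is false for the matrix given by Theorem \ref{ThC} with $p=2$. \hfill$\square$

\section{Proof of Theorem \ref{ThC}: Loss of the Exponent}

We consider matrices $A=\operatorname{diag}(I_d,B(x_1))$, where $B$ is a diagonal $m\times m$ matrix. We write $\omega_B$ for the elliptic measure with pole $X_0=(0,e_n)$.

\begin{Lemma}\label{Lstab}
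Let $B_k$ be uniformly bounded and elliptic, and converge weakly-$*$ to $B$. Let $f_k$ be continuous and uniformly bounded, and converge locally uniformly to $f$. Then the corresponding bounded solutions converge locally uniformly.
\end{Lemma}

\begin{proof}
By the interior estimates and \eqref{hold}, a subsequence of the solutions $u_k$ converges locally uniformly on $\R^n$, and weakly in $W^{1,2}_{loc}(\Omega)$, to a bounded function with boundary values $f$. For $\phi\in C_0^\infty(\Omega)$,
\[
\iint wB_k\nabla_tu_k\cdot\nabla_t\phi=-\iint u_k\diver_t(wB_k\nabla_t\phi),
\]
and the right-hand side passes to the limit. So the limit is the solution for $B$ and $f$.
\end{proof}

Let $B^\circ$ be $1$-periodic with mean $\bar B$, and let $F(x_1)$ be Lipschitz and $1$-periodic. By uniqueness, the bounded solution $U$ for $B^\circ$ and $F$ depends only on $(x_1,t)$ and is periodic. Set
\[
c(B^\circ,F)=\liminf_{|t|\to\infty}U .
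\]
We shall use two facts about $U$.
\begin{itemize}
\item[(i)] There are $R_k\to\infty$ such that $U\to c(B^\circ,F)$ uniformly on $\{R_k\le|t|\le R_k+1\}$. This follows from Harnack's inequality, since annuli in $\R^m$ are connected.
\item[(ii)] The flux $\int_0^1\int_{|t|=r}wB^\circ\nabla_tU\cdot\hat t$ vanishes. Indeed it does not depend on $r$, and by Caccioppoli's inequality its average over $[r,2r]$ is $O(1/r)$.
\end{itemize}

\begin{Lemma}\label{Lstep}
Suppose that $B=\bar B$ on a finite union $O$ of bounded open intervals. Let $\psi\ge0$ be Lipschitz with compact support in $O\times\R^{d-1}$. Define $B_k(x_1)=B^\circ(kx_1)$ on $O$ and $B_k=B$ elsewhere. Then
\[
\liminf_{k\to\infty}\int\psi(x)F(kx_1)\,d\omega_{B_k}\ge c(B^\circ,F)\int\psi\,d\omega_B .
\]
\end{Lemma}

\begin{proof}
Fix $c<c(B^\circ,F)$, and $R$ such that $U\ge c$ on $\{|t|=R\}$. Let $u_k$ be the solution for $B_k$ with data $\psi(x)(F(kx_1)-c)$. We claim that $\liminf u_k(X_k)\ge0$ for all points $X_k=(x_k,t_k)$ with $|t_k|=R/k$.

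If $x_k$ stays away from $\supp\psi$, this follows from \eqref{hold}. Otherwise we may assume that $x_k\to x_\infty\in\supp\psi$. Dilate by $k$, and translate by a vector of $\mathbb Z^d$ close to $kx_k$. The coefficients then converge to $B^\circ$ and the data to $\psi(x_\infty)(F-c)$. By Lemma \ref{Lstab} the solutions converge to $\psi(x_\infty)(U-c)$, and the claim follows.

The maximum principle in $\{|t|>R/k\}$, which applies because $u_k\in\dot W$, gives $\liminf u_k(X_0)\ge0$. Since $B_k\to B$ weakly-$*$, we have $\int\psi\,d\omega_{B_k}\to\int\psi\,d\omega_B$. The lemma follows.
\end{proof}

\begin{Lemma}\label{Lmodels}
Let $\beta\ge2$. There are two pairs $(B_1^\circ,F_1)$ and $(B_2^\circ,F_2)$, with $B_i^\circ$ piecewise constant and elliptic and $0\le F_i\le1$, such that:
\begin{enumerate}
\item $B_1^\circ$ has mean $I$ and equals $\beta I$ on an open interval of length $1/(2\beta)$. Modulo $1$, this interval contains $\supp F_1$. Moreover $c(B_1^\circ,F_1)\ge1/3$.
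\item $B_2^\circ$ has mean $\beta I$ and equals $I$ near $\supp F_2$. Moreover $c(B_2^\circ,F_2)\ge3/4$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Take $B_1^\circ=b(x_1)I$, where $b=\beta$ on the interval and $b$ is equal elsewhere to the constant that makes its mean $1$. By (ii), $\int_0^1b\,\bar U\,dx_1$ does not depend on $r$. By (i), $c(B_1^\circ,F_1)=\int_0^1bF_1$, which can be made as close to $1/2$ as we wish.

(2) For $1\le i\le m$, let $J_i$ be the interval of length $\delta$ centered at $i/m$ modulo $1$. Set
\[
B_2^\circ=I+\frac{\beta-1}\delta\sum_{i=1}^m\1_{J_i}\,e_{d+i}\otimes e_{d+i}.
\]
We first build a function of small energy that equals $1$ on the intervals $J_i$. Let $t^{(i)}\in\R^{m-1}$ be obtained from $t$ by deleting $t_i$. Define on one period
\[
\phi=\sum_{i=1}^m\sigma\big(|(x_1-i/m,t^{(i)})|\big)\,(1-|t_i|)_+ ,
\]
where $0\le\sigma\le1$ is Lipschitz, equal to $1$ near $0$, and supported in $[0,\rho]$ with $\rho<1/(4m)$. Assume that $\delta$ is so small that $\sigma=1$ on $[0,\delta]$.

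We have $\int_{-1}^1w\,dt_i\lesssim|t^{(i)}|^{2-m}\log(2/|t^{(i)}|)$. In the $i$-th term, the large coefficient acts only on the factor $(1-|t_i|)_+$. So the energy $\mathcal E$ of $\phi$ over one period satisfies
\[
\mathcal E\le C_m\int_0^\rho|\sigma'(s)|^2s\log(2/s)\,ds+C_m\beta\rho\log(2/\rho).
\]
Since $\int_0ds/(s\log(2/s))=\infty$, we can make $\rho$ and $\mathcal E$ as small as we wish by choosing $\rho$, then $\sigma$, then $\delta$.

Let $F_2=1-\phi(\cdot,0)$ and $V=1-U$. The periodic function of least energy with trace $\phi(\cdot,0)$ is a solution with values in $[0,1]$, so it is $V$. As $B_2^\circ\ge I$, we have $\iint w|\nabla V|^2\le\mathcal E$ over one period. Let $a(r)$ be the mean of $\bar V(\cdot,r)$ over a period. Then $a(r)\le2m\rho+C_m\mathcal E^{1/2}$ for $r\le2$.

To reach large $r$, write $B_2^\circ=\beta I+G'(x_1)$ with $G$ periodic and $|G|\le C_m\beta$. Let $\vartheta(r)$ be continuous, equal to $0$ outside $[1,R+1]$ and to $1$ on $[2,R]$, and affine on the two remaining intervals. By (ii), followed by integrations by parts in $t$ and in $x_1$,
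\[
\beta c_m\Big(\int_R^{R+1}a-\int_1^2a\Big)=\beta\iint w\vartheta\,\hat t\cdot\nabla_tV=-\iint\partial_1V\,\diver_t(w\vartheta G\hat t\,).
\]
The right-hand side is at most
\[
C_m\beta\,\mathcal E^{1/2}\Big(\int(\vartheta'^2+\vartheta^2r^{-2})\,dr\Big)^{1/2}\le C_m'\beta\,\mathcal E^{1/2},
\]
uniformly in $R$ and $\delta$. Taking $R=R_k$ as in (i), we get $1-c(B_2^\circ,F_2)\le2m\rho+C_m''\mathcal E^{1/2}$. This is at most $1/4$ for a suitable choice of the parameters.
\end{proof}

\noindent{\em Proof of Theorem \ref{ThC}.} Let $q=p'$ and $\beta>5^q$. Start from $B^{(0)}=I$, $O_0=(0,1)$, and a non-zero Lipschitz function $0\le\psi_0\le1$ with compact support in $(0,1)^d$. Choose $c_0$ with $0<c_0<\int\psi_0\,d\omega_{I}$.

We construct matrices $B^{(k)}$, decreasing finite unions of open intervals $O_k$, and Lipschitz functions $0\le\psi_k\le\psi_0$ with compact support in $O_k\times\R^{d-1}$, such that
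\begin{equation}\label{ind}
B^{(k)}=I\text{ on }O_k,\qquad|O_k|\le\beta^{-k},\qquad\int\psi_j\,d\omega_{B^{(k)}}>c_05^{-j}\quad\text{for }j\le k .
\end{equation}

Suppose that step $k$ is done. Apply Lemma \ref{Lstep} on $O_k$ with $(B_1^\circ,F_1)$ and a large frequency $k_1$. The new matrix equals $\beta I$ on an open subset of $O_k$ of measure at most $|O_k|/\beta$, and $\psi_kF_1(k_1x_1)$ is compactly supported above that subset. On that subset, apply Lemma \ref{Lstep} again with $(B_2^\circ,F_2)$ and a much larger frequency $k_2$. Call the result $B^{(k+1)}$, let $O_{k+1}$ be the interior of the part of the subset where $B^{(k+1)}=I$, and set $\psi_{k+1}=\psi_kF_1(k_1x_1)F_2(k_2x_1)$.

Since $\frac13\cdot\frac34>\frac15$, the last inequality in \eqref{ind} holds for $j=k+1$ when $k_1$ and then $k_2$ are large enough. For $j\le k$ it persists by Lemma \ref{Lstab}.

All the $B^{(k)}$ take their values in a fixed finite set of elliptic matrices, and $B^{(k+1)}=B^{(k)}$ outside $O_k$. So they converge almost everywhere to a bounded elliptic diagonal matrix $B$. By Lemma \ref{Lstab}, $\int\psi_j\,d\omega_B\ge c_05^{-j}$ for all $j$. If the Dirichlet problem were solvable in $L^q$, we would have
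\[
c_05^{-j}\le u_{\psi_j}(X_0)\le C\|Nu_{\psi_j}\|_q\le C'\|\psi_j\|_q\le C'\beta^{-j/q},
\]
which is false for large $j$. Since $L=L^*$, Theorem \ref{known}(b) shows that the Regularity problem is not solvable in $L^p$ either. \hfill$\square$

\section{A Complement of a Lipschitz Graph}

On $\{t\ne\varphi(x)\}$, cones and Whitney regions are defined as the images of those of $\Omega$ under $\rho(x,t)=(x,t+\varphi(x))$. Since $\rho$ is bi-Lipschitz, the resulting maximal functions have $L^p$ norms equivalent to the usual ones. Boundary norms, tangential gradients and the pairing in \eqref{neu} are taken with respect to the Hausdorff measure on the graph.

\medskip
\noindent{\em Proof of Corollary \ref{CorLip}.} The Jacobian matrix $J$ of $\rho$ depends only on $x$ and has determinant $1$. So $u$ is a solution on the complement of the graph if and only if $u\circ\rho$ is a solution on $\Omega$ for the matrix $J^{-1}AJ^{-T}$. This matrix depends only on $x$, satisfies \eqref{ell} with a constant depending on $\lambda$ and $\|\nabla\varphi\|_\infty$, and is symmetric when $A$ is. The change of variables preserves $L^p$ norms of boundary data and of their gradients up to constants. It multiplies the Neumann data by the area element of the graph, which is bounded above and below. Theorems \ref{ThR} and \ref{ThN} therefore apply. \hfill$\square$

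\end{document}
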